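\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{bm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\diffe{{\,{\rm d}}}
\newcommand\E{\mathbb{E}}
\newcommand\C{\mathcal{C}}
\newcommand\SB{\mathcal{S}^{\rm BRO}}
\newcommand\SF{\mathcal{S}^{\rm BDF}}

\title{Budget-Constrained Auctions with Unassured Priors: \\ A Short Proof of Strategic Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
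An advertising platform that enforces budgets must tune its auction to bid distributions that the advertisers themselves choose. Chen et al.\ proved that, in the resulting game, the Bayesian revenue-optimal auction and the budget-extracting bid-discount first-price auction are strongly strategic-equivalent and have the same Nash equilibrium outcomes.

We give a short, self-contained proof of both statements. One pointwise inequality shows that the two auctions use the same multipliers, that such multipliers exist, and that the choice among them does not affect the allocation. The two games are then a single game with duplicated strategies. The proof needs no differentiation of an expectation, no imported payment formula, no case-by-case modification of bidding functions, and no bijection between strategy spaces. It also covers buyers who misreport their budgets.
\end{abstract}

\section{Introduction}\label{sec:introduction}

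Advertising platforms sell impressions by auction and promise to keep each advertiser's spending within her budget. To do so, a platform fits the parameters of its auction to the advertisers' distributions. But it sees only bids, never values, so every advertiser has some control over the prior that is used against her.

\citet{chen} model this situation as the \emph{unassured prior game}. Each buyer commits to a bid distribution, and the seller then computes multipliers that enforce the budgets in expectation. Their main result compares two mechanisms. The Bayesian revenue-optimal auction (BROA) ranks discounted virtual bids, charges threshold prices, and obtains its multipliers from a convex program. The budget-extracting bid-discount first-price auction (eBDFPA) ranks discounted bids, charges the winner her bid, and discounts only those buyers who exhaust their budgets. Despite these differences, the two have the same equilibrium outcomes.

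The original proof goes through the optimality conditions of a stochastic program, a cited payment formula, a repair of negative virtual bids in several cases, and a further reduction for equilibria. This prompts the following question.

\vspace{1em}
\emph{How much of this machinery is needed to see that the two auctions induce the same game?}
\vspace{1em}

We show that one inequality, one integral identity, and one fixed change of scale are enough. The complete proof is in Appendices~\ref{app:mechanisms} and~\ref{app:equivalence}, and it cites no result from auction theory or optimization.

\subsection{Main Contributions}

We reprove Theorems 4.2 and 4.3 of \citet{chen}, under each of their two regularity conditions. References to numbered results of that paper follow its arXiv version. Like the original, our proof treats a virtual bid in BROA as a bid in eBDFPA. The simplification has two parts.

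\paragraph{One inequality for the multipliers.}
\citet[Lemma B.2]{chen} relate the multipliers of the two auctions by computing the gradient of the BROA objective, using two theorems of \citet{shapiro}, and then solving the optimality conditions. Whether the choice of multipliers matters is a separate question there. Their Theorem 5.1 settles it for payments and inverse Lipschitz bids, by way of Lipschitz estimates, a maximum feasible tuple, and a comparison of multiplier ratios. We use only the fact that a maximum of several numbers is at least any one of them. This inequality identifies the multipliers, and its equality case shows that all of them give the same allocation (Theorem~\ref{thm:multipliers}). Strict monotonicity is the only assumption.

\paragraph{One game with duplicated strategies.}
The original proof ``lifts'' a negative virtual bid function by attaching an exponential or a sine curve, fitted to that function's value and slope. Its two strategy maps are not mutually inverse, so the equilibrium theorem needs another reduction (Lemma C.4 there) and a lemma on inverse maps (Lemma 4.1 there). We show instead that both games depend on a strategy only through the part of its score above the reserve price, and that the same such parts are available in both (Lemma~\ref{lem:reduction}). Both theorems are immediate from this. Lifting becomes composition with one fixed function.

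\medskip
We add two observations that are not part of the proof. The equivalence persists when budgets are misreported (Corollary~\ref{cor:budgets}), as \citet[Section 6]{chen} anticipated. Also, in the first-price game the regularity condition must be placed on the bid itself, as the original proof does. If it is placed on the virtual bid, as the original wording could suggest, both theorems are false (Proposition~\ref{prop:reading}).

\subsection{Related Work}

\paragraph{Prior manipulation.}
Without budgets, \citet{tang} showed that the auction of \citet{myerson} becomes a first-price auction in virtual bids once buyers choose their reported distributions. \citet{abeille} used the same correspondence to find a symmetric equilibrium, and \citet{deng} extended it to sponsored search. The averaging map $h$ below, which recovers bids from virtual bids, appears in \citet{tang}, \citet{abeille}, and \citet{chen}. The identity behind it is the marginal-revenue interpretation of virtual values due to \citet{bulow}. The idea of altering a strategy below the reserve price is from \citet{chen}, whose proof is the only earlier one we know for the theorem with budgets.

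\paragraph{Budget-constrained buyers.}
BROA and the program for its multipliers are due to \citet{balseiro}. \citet{conitzer} study the related first-price pacing equilibrium, in which the multiplier also scales the payment. Our inequality is the standard subgradient inequality for a Lagrangian dual, and merging duplicate strategies is the standard passage to a reduced normal form. Neither tool is new. Our contribution is to show that they suffice here.

\section{Model}\label{sec:model}

We use the model of \citet{chen}. One item is offered to $n$ buyers. Buyer $i$ has a budget $\rho_i\in(0,1]$ and a value $v_i(q_i)\in[0,1]$, where $v_i$ is nondecreasing and the quantiles $q_1,\dots,q_n$ are independent and uniform on $[0,1]$. The seller has an opportunity cost $\lambda\in(0,1)$. Expectations are over $\bm q=(q_1,\dots,q_n)$, and $x\vee y$ means $\max\{x,y\}$.

\paragraph{Bidding functions.}
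A strategy is an increasing bidding quantile function (qf) $b\colon[0,1]\to[0,1]$. If $b$ is differentiable, its \emph{virtual bidding qf} is
\begin{equation}\label{eq:virtual}
    \psi_b(q)\coloneqq b(q)-(1-q)b'(q)=-\frac{{\rm d}}{{\rm d}q}\bigl[(1-q)b(q)\bigr].
\end{equation}
An increasing function $f$ is \emph{inverse Lipschitz} if, for some $L>0$, we have $f(q')-f(q)\ge L(q'-q)$ whenever $q<q'$.

\paragraph{The unassured prior game.}
The seller commits to a mechanism and a rule for its multipliers. The buyers then choose their bidding qfs, the multipliers are computed from these qfs and the budgets, and the auction is run. Let $X_i(\bm q)$ indicate that buyer $i$ wins, and let $p_i$ be her expected payment. The buyers' utilities and the seller's revenue are
\begin{equation}\label{eq:outcome}
    u_i=\E[v_i(q_i)X_i]-p_i,\qquad w=\sum_{i}\bigl(p_i-\lambda\,\E[X_i]\bigr).
\end{equation}
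We call $(u_1,\dots,u_n,w)$ the \emph{outcome}. A profile is a \emph{Nash equilibrium} if no buyer can raise her utility by changing her qf. The multipliers are recomputed after such a change.

\paragraph{Strategy spaces.}
Throughout, $\C$ denotes either one of the following classes of functions $[0,1]\to\mathbb R$:
\begin{enumerate}
    \item all strictly increasing, differentiable functions;
    \item all strictly increasing, differentiable, inverse Lipschitz functions.
\end{enumerate}
The strategy spaces of eBDFPA and BROA are, respectively,
\[
    \SF\coloneqq\{r\in\C: 0\le r\le1\},\qquad
    \SB\coloneqq\{b\in\C: 0\le b\le 1,\ \psi_b\in\C\}.
\]
The two choices of $\C$ are the two cases of the original theorems, and these are the spaces between which the original proof constructs its maps \citep[Lemmas C.2 and C.3]{chen}. Remark~\ref{rem:smooth} removes the differentiability requirement.

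\section{Mechanisms}\label{sec:mechanisms}

Both auctions rank buyers by a discounted \emph{score}. The score of a strategy $r$ in eBDFPA is $r$ itself, and the score of a strategy $b$ in BROA is $\psi_b$. Fix strictly increasing scores $s_1,\dots,s_n\colon[0,1]\to\mathbb R$, and write $s_i$ for $s_i(q_i)$ when no confusion can arise. For multipliers $\bm\theta\in[0,1]^n$, define
\[
    m_i^{\bm\theta}\coloneqq\max\bigl(\{\lambda\}\cup\{\theta_js_j:j\ne i\}\bigr),\qquad
    X_i^{\bm\theta}\coloneqq \mathbf 1\bigl[\theta_is_i>m_i^{\bm\theta}\bigr],\qquad
    P_i(\bm\theta)\coloneqq\E\bigl[s_iX_i^{\bm\theta}\bigr].
\]
A \emph{tie} for $\bm\theta$ is a profile $\bm q$ with $\theta_is_i=m_i^{\bm\theta}$ for some $i$. Since $m_i^{\bm\theta}\ge\lambda>0$, this equation has at most one solution $q_i$ for each $\bm q_{-i}$. Ties therefore have probability zero, and we may take the allocation to be $X^{\bm\theta}$ whatever the tie-breaking rule.

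Table~\ref{tab:mechanisms} defines the two mechanisms. The multipliers of BROA minimize
\[
    D(\bm\theta)\coloneqq\E\Bigl[\max_i\,(\theta_is_i-\lambda)^+\Bigr]+\sum_i(1-\theta_i)\rho_i .
\]

\begin{table}[ht]
    \centering
    \caption{The two mechanisms. Both allocate by $X^{\bm\theta}$, and losers pay nothing.}
    \label{tab:mechanisms}
    \vspace{0.5em}
    \small
    \begin{tabular}{llll}
        \toprule
        Mechanism & Score $s_i$ & Multipliers $\bm\theta$ & Payment of winner $i$ \\
        \midrule
        eBDFPA & $r_i$ & any budget-extracting tuple & $r_i(q_i)$ \\
        BROA & $\psi_{b_i}$ & any minimizer of $D$ on $[0,1]^n$ & $\min\{b_i(z):\theta_i\psi_{b_i}(z)\ge m_i^{\bm\theta}\}$ \\
        \bottomrule
    \end{tabular}
\end{table}

\subsection{The Budget-Extracting Concept}

In the first-price auction, $P_i(\bm\theta)$ is buyer $i$'s expected payment. The following condition makes sense for any scores.

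\begin{definition}[Budget-extracting]
    A tuple $\bm\theta\in[0,1]^n$ is \emph{budget-extracting} if, for every $i$, we have $P_i(\bm\theta)\le\rho_i$, with equality whenever $\theta_i<1$.
\end{definition}

\begin{theorem}\label{thm:multipliers}
    For strictly increasing scores, the minimizers of $D$ on $[0,1]^n$ are exactly the budget-extracting tuples. Such tuples exist, and any two of them give the same allocation almost surely.
\end{theorem}

So, for given scores, the two auctions allocate identically, even if the seller selects their multipliers by unrelated rules. The proof is in Appendix~\ref{app:mechanisms}.

\section{Strategic Equivalence Results}\label{sec:equivalence}

\begin{definition}[Strong strategic equivalence]
    BROA and eBDFPA are \emph{strongly strategic-equivalent} if there are maps $g\colon\SB\to\SF$ and $h\colon\SF\to\SB$ such that applying $g$ to every buyer's strategy, or $h$ to every buyer's strategy, preserves the outcome.
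\end{definition}

If a strategy has score $s$, we call the function $s\vee\lambda$ its \emph{truncated score}. The next lemma says that the two games differ only in how they name truncated scores. All proofs for this section are in Appendices~\ref{app:equivalence} and~\ref{app:reading}.

\begin{lemma}\label{lem:reduction}
    The following hold.
    \begin{enumerate}
        \item The allocation (almost surely) and the expected payments are determined by the truncated scores, through the same rule in both auctions.
        \item There are maps $g\colon\SB\to\SF$ and $h\colon\SF\to\SB$ that preserve truncated scores. They depend on nothing but $\lambda$.
    \end{enumerate}
\end{lemma}

The maps are explicit:
\begin{equation}\label{eq:maps}
    g(b)\coloneqq\ell\circ\psi_b,\qquad
    h(r)(q)\coloneqq\int_0^1 r\bigl(q+t(1-q)\bigr)\diffe t,\qquad
    \ell(y)\coloneqq
    \begin{cases}
        y, & y\ge\lambda,\\
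        \lambda^2/(2\lambda-y), & y<\lambda.
    \end{cases}
\end{equation}
Thus $g$ compresses the scores that cannot win into $(0,\lambda)$, and $h$ averages $r$ over $[q,1]$. The two main theorems of \citet{chen} follow directly.

\begin{theorem}\label{thm:equivalence}
    For either class $\C$, BROA and eBDFPA are strongly strategic-equivalent in the unassured prior game.
\end{theorem}

\begin{theorem}\label{thm:nash}
    For either class $\C$, BROA and eBDFPA have the same set of Nash equilibrium outcomes in the unassured prior game. Moreover, $g$ and $h$ send equilibria to equilibria.
\end{theorem}

Because the maps do not involve the budgets, we also obtain the following.

\begin{corollary}\label{cor:budgets}
    Suppose that each buyer also reports a budget $\hat\rho_i\in(0,1]$, that the multipliers are computed from the reported budgets, and that her utility is $-\infty$ if $p_i>\rho_i$. Then Theorems~\ref{thm:equivalence} and~\ref{thm:nash} still hold, with $g$ and $h$ leaving the reported budget unchanged.
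\end{corollary}

\paragraph{Discussion of the strategy spaces.}
\citet{chen} state their hypothesis as a condition on each buyer's virtual bidding qf, without distinguishing the two auctions. In eBDFPA, their proof uses and verifies the condition on the bidding qf itself, and we have followed the proof. One might ask for the same theorems with first-price strategies also confined to $\SB$. That version is false.

\begin{proposition}\label{prop:reading}
    For either class $\C$, there is a two-buyer instance in which some Nash equilibrium outcome of BROA is not the outcome of any eBDFPA profile in $\SB\times\SB$.
\end{proposition}

\section{Concluding Remarks}

The equivalence rests on two facts. A threshold price costs the same in expectation as paying one's virtual bid, and the scores alone determine the budget-extracting allocation. The first fact is classical, and the second is the equality case of a single inequality.

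We have not treated the symmetric equivalences with pacing and second-price auctions in \citet{chen}, or their revenue comparisons. We also do not address budgets that must hold ex post. In that setting an identity for expected payments would no longer be enough.

\appendix

\section{Proof of Theorem \ref{thm:multipliers}}\label{app:mechanisms}

For all $\bm\theta,\bm\eta\in[0,1]^n$ and every $\bm q$,
\[
    \max_i\,(\eta_is_i-\lambda)^+\ \ge\ \sum_i(\eta_is_i-\lambda)X_i^{\bm\theta},
\]
because the right side is one of the numbers $0,\eta_1s_1-\lambda,\dots,\eta_ns_n-\lambda$. Away from the ties for $\bm\eta$, exactly one of these numbers is largest, and $X^{\bm\eta}$ selects it. There, equality holds if and only if $X^{\bm\theta}=X^{\bm\eta}$. Take expectations, and subtract the equality obtained for $\bm\eta=\bm\theta$. The terms $\lambda\,\E[X_i^{\bm\theta}]$ cancel, leaving
\begin{equation}\label{eq:key}
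    D(\bm\eta)-D(\bm\theta)\ \ge\ \sum_i(\theta_i-\eta_i)\bigl(\rho_i-P_i(\bm\theta)\bigr),
\end{equation}
with equality only if $X^{\bm\theta}=X^{\bm\eta}$ almost surely.

The scores are bounded, so $D$ is continuous and has a minimizer on $[0,1]^n$. Let $\bm\eta$ be any minimizer. Then the left side of \eqref{eq:key} is at most $0$ for every $\bm\theta$.

\paragraph{From budget extraction to minimality.}
Let $\bm\theta$ be budget-extracting. Each term on the right of \eqref{eq:key} is nonnegative: either $P_i(\bm\theta)=\rho_i$, or else $P_i(\bm\theta)<\rho_i$ and $\theta_i=1$. So both sides are zero. Hence $\bm\theta$ is a minimizer, and $X^{\bm\theta}=X^{\bm\eta}$ almost surely.

\paragraph{From minimality to budget extraction.}
Let $\bm\theta$ be $\bm\eta$ with a small $\varepsilon\neq0$ added to coordinate $i$. Then \eqref{eq:key} gives $\varepsilon\bigl(\rho_i-P_i(\bm\theta)\bigr)\le0$. As $\varepsilon\to0$, we have $X^{\bm\theta}\to X^{\bm\eta}$ away from the ties for $\bm\eta$, so $P_i(\bm\theta)\to P_i(\bm\eta)$ by bounded convergence. If $\eta_i<1$, letting $\varepsilon\downarrow0$ gives $P_i(\bm\eta)\ge\rho_i$. If $\eta_i>0$, letting $\varepsilon\uparrow0$ gives $P_i(\bm\eta)\le\rho_i$. If $\eta_i=0$, then $P_i(\bm\eta)=0\le\rho_i$. Hence $\bm\eta$ is budget-extracting. \qed

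\section{Proofs in Section \ref{sec:equivalence}}\label{app:equivalence}

\subsection{Proof of Lemma \ref{lem:reduction}}

\paragraph{The common rule.}
By Theorem~\ref{thm:multipliers}, both auctions allocate by $X^{\bm\theta}$ for a budget-extracting $\bm\theta$, and it does not matter which one. In eBDFPA, $p_i=P_i(\bm\theta)$ by definition. In BROA, fix $\bm q_{-i}$. If buyer $i$ can win at all, she wins above some threshold quantile $t$, loses below it, and pays $b_i(t)$ upon winning. By \eqref{eq:virtual}, her payment averaged over $q_i$ is
\begin{equation}\label{eq:payment}
    (1-t)\,b_i(t)=\int_t^1\psi_{b_i}(q_i)\diffe q_i=\int_0^1s_iX_i^{\bm\theta}\diffe q_i .
\end{equation}
Averaging over $\bm q_{-i}$ gives $p_i=P_i(\bm\theta)$ again.

If $s_j(q_j)\le\lambda$, then $\theta_js_j(q_j)\le\lambda$, so this score neither wins nor affects any $m_i^{\bm\theta}$. Hence $X^{\bm\theta}$ and $P_i(\bm\theta)$, for every $\bm\theta$, depend only on the truncated scores. So does the set of budget-extracting tuples. This proves the first statement.

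\paragraph{From BROA to eBDFPA.}
The function $\ell$ in \eqref{eq:maps} is positive and has a positive, nondecreasing derivative. It satisfies $\ell(1)=1$ and $\ell(y)\vee\lambda=y\vee\lambda$. Let $b\in\SB$. Since $\psi_b\le\psi_b(1)=b(1)\le1$, the function $g(b)=\ell\circ\psi_b$ takes values in $(0,1]$. It is strictly increasing and differentiable, and an inverse Lipschitz constant $L$ for $\psi_b$ gives the constant $L\,\ell'(\psi_b(0))$ for $g(b)$. Thus $g(b)\in\SF$ and $g(b)\vee\lambda=\psi_b\vee\lambda$.

\paragraph{From eBDFPA to BROA.}
Let $r\in\SF$ and $b=h(r)$, so that $0\le b\le1$. Raising $q$ by $\delta$ raises the argument of $r$ in \eqref{eq:maps} by $(1-t)\delta$. So $b$ is strictly increasing, and an inverse Lipschitz constant $L$ for $r$ gives the constant $L/2$ for $b$. A change of variables gives $(1-q)b(q)=\int_q^1r(z)\diffe z$, so $b$ is differentiable on $[0,1)$. It is also differentiable at $1$, because averaging $r(z)=r(1)-r'(1)(1-z)+o(1-z)$ over $[q,1]$ gives $b(q)=b(1)-\frac12r'(1)(1-q)+o(1-q)$. Now \eqref{eq:virtual} gives $\psi_b=r$. Thus $b\in\SB$, and $b$ has the same score as $r$. \qed

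\subsection{Proof of Theorems \ref{thm:equivalence} and \ref{thm:nash}}

By \eqref{eq:outcome} and the first part of Lemma~\ref{lem:reduction}, the outcome in both games is one and the same function $\Omega$ of the profile of truncated scores. The maps $g$ and $h$ preserve truncated scores, and hence outcomes. This proves Theorem~\ref{thm:equivalence}.

The same maps show that the two games offer each buyer the same set $T$ of truncated scores. In either game, a buyer who deviates can therefore replace her truncated score by any element of $T$, and by nothing else. So a profile is an equilibrium if and only if its truncated scores form an equilibrium of the game with strategy set $T$ and outcome function $\Omega$. Every profile in $T^n$ arises in both auctions, so both have exactly the equilibrium outcomes of this one game, and $g$ and $h$ preserve equilibria. This proves Theorem~\ref{thm:nash}. \qed

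\subsection{Proof of Corollary \ref{cor:budgets}}

Lemma~\ref{lem:reduction} holds for every profile of reported budgets, with the same $g$ and $h$. It determines $p_i$, and so also whether $p_i>\rho_i$. The preceding proof now applies with $T\times(0,1]$ in place of $T$. \qed

\begin{remark}\label{rem:smooth}
    Differentiability is not essential. Let $\C$ be the class of all strictly increasing functions, or of all continuous ones, with or without the inverse Lipschitz condition. Specify a BROA strategy by its score $\psi\in\C$, requiring the bids $h(\psi)$ to lie in $[0,1]$, and read the minimum in Table~\ref{tab:mechanisms} as an infimum. Then \eqref{eq:payment} holds by the definition of $h$, and $\ell\circ\psi\in\C$ as before. Theorem~\ref{thm:multipliers} did not use continuity of the scores, so both theorems follow in the same way.
\end{remark}

\section{Proof of Proposition \ref{prop:reading}}\label{app:reading}

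Let $n=2$, $\rho_1=\rho_2=1$, and $\lambda=10^{-4}$. Both buyers have the value qf given by $v(q)=0$ for $q\le\frac12$ and $v(q)=\lambda+q-\frac14$ for $q>\frac12$. Scores are strictly increasing and at most $1$, so $P_i(\bm\theta)<1$ always. Hence $\bm\theta=(1,1)$ for every profile in either auction.

\paragraph{An equilibrium of BROA.}
Let both buyers play $b(q)=\lambda+q/4$. Its score is $\psi(q)=\lambda+q/2-1/4$, so $b\in\SB$ for either class. By \eqref{eq:payment}, we may compute utilities as if the winner paid her score. Against $\psi$, a buyer with quantile $q>\frac12$ and score $\psi(z)$, where $z\in(\frac12,1]$, earns $z(q-z/2)$. This is maximized at $z=q$, where it is positive. Scores at most $\lambda$ earn nothing, and scores above $\psi(1)$ earn less than $\psi(1)$ does. For $q\le\frac12$ it is best to lose, as $\psi(q)$ does. So $(b,b)$ is an equilibrium. Its allocation maximizes $\sum_i(v(q_i)-\lambda)X_i$ almost surely, and its revenue is
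\[
    w=2\int_{1/2}^1q\,\bigl(\psi(q)-\lambda\bigr)\diffe q=\frac5{48}.
\]

\paragraph{No matching profile in eBDFPA.}
Suppose that $r_1,r_2\in\SB$ give the same outcome in eBDFPA. Since $u_1+u_2+w=\E[\sum_i(v(q_i)-\lambda)X_i]$, their allocation also maximizes this sum almost surely. The item is therefore almost surely unsold on $[0,\frac12]^2$, and continuity gives $r_i(\frac12)\le\lambda$.

Let $R(q)=(1-q)r_i(q)$. For $q\le\frac12$ we have $R(q)\le\lambda$. By \eqref{eq:virtual}, $R$ is concave, and $R(0)\ge0$, so for $q\ge\frac12$ we have $R(q)\le2qR(\frac12)\le\lambda$ as well. Hence, for all $q<1$,
\[
    r_i(q)\le\min\Bigl\{1,\frac{\lambda}{1-q}\Bigr\}\le\sqrt{\frac{\lambda}{1-q}} .
\]
Integrating gives $p_i\le2\sqrt\lambda$, so $w\le4\sqrt\lambda=0.04<\frac5{48}$, a contradiction. \qed

\end{document}
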